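\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Simp}{\mathcal{S}imp}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\mult}{mult}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\title{Stable maps and stable sheaves of degree three via triple covers}
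\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chung and Kiem proved that the Kontsevich compactification $\bM$ of the space
of twisted cubics in $\PP^r$ ($r\ge3$) is transformed into the Simpson
compactification $\bS$ by three blow-ups and three blow-downs. We give a short
proof. By projecting to a line, we show that $\bM$ and $\bS$ are Zariski locally
the quotients of two open subsets of one representation of $GL(2)$. The six
maps then come from a single computation with a linear $\CC^*$-action, used
three times.
\end{abstract}
\maketitle

\section{Introduction}

Fix $r\ge 3$ and work over $\CC$. A twisted cubic in $\PP^r$ can be regarded as
a map or as a sheaf. The first view leads to the proper Deligne--Mumford stack
$\cM$ of stable maps of genus $0$ and degree $3$, with projective coarse space
$\bM$ (see \cite{FP}). The second leads to the closure $\bS$ of the locus of
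structure sheaves of twisted cubics in Simpson's moduli scheme $\Simp$ of stable
sheaves with Hilbert polynomial $3m+1$ (see \cite{HL}). Two questions arise.
\begin{enumerate}
\item How does the birational map $\bM\dashrightarrow\bS$ factor into blow-ups
and blow-downs?
\item Are there coordinates, common to both spaces, in which one can see the
factorization?
\end{enumerate}
Chung and Kiem answered the first question in \cite{CK}. In this paper we
answer the second, and so obtain a short proof of their theorem.

To state it we need four loci. Let $\Gamma^1\subset\cM$ consist of the maps
whose image is a line. Let $\Gamma^2$ be the closure of the locus of maps whose
image is a pair of lines. The normal space of $\Gamma^1$ at $f:C\to L$ is
\begin{equation}\label{normal}
H^0(f^*N_L)/H^0(N_L)=\bigl(H^0(f^*\cO_L(1))/H^0(\cO_L(1))\bigr)\otimes
H^0(N_L(-1))\cong\CC^2\otimes\CC^{r-1}.
\end{equation}
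The tensors of rank one thus define a $\PP^1\times\PP^{r-2}$-bundle $\Gamma^3_1$
over $\Gamma^1$, lying in the exceptional divisor $\Gamma^1_1$ of the blow-up
along $\Gamma^1$. Finally, let $\Gamma^1_6\subset\bS$ consist of the sheaves
$\cO_\Pi/I_{L/\Pi}^2$, where $L$ is a line in a linear subspace
$\Pi\cong\PP^3$. As in \cite{CK}, $\Gamma^i_j$ denotes the transform of
$\Gamma^i$ at the $j$th stage. It is the exceptional divisor if the locus has
just been blown up, its image if it has just been contracted, and its proper
transform otherwise.

\begin{theo}[{\cite[Theorem 1.4]{CK}}]\label{main}
The birational map $\cM\dashrightarrow\bS$ factors as
\[
\xymatrix@R=1.1pc@C=1.8pc{
&&&\cM_3\ar[dl]_{\Gamma^3_2}\ar[dr]^{\Gamma^2_4}\\
&&\cM_2\ar[dl]_{\Gamma^2_1}&&\cM_4\ar[dr]^{\Gamma^3_5}\\
&\cM_1\ar[dl]_{\Gamma^1}&&&&\cM_5\ar[dr]^{\Gamma^1_6}\\
\cM&&&&&&\bS}
\]
where all the stacks and all the indicated centers are smooth. The arrows on the
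left are the blow-ups along $\Gamma^1$, $\Gamma^2_1$, $\Gamma^3_2$. The arrows on
the right contract $\Gamma^2_3$, $\Gamma^3_4$, $\Gamma^1_5$ in this order. They
are, respectively, a weighted blow-up with weights $(1,2,2)$, a weighted blow-up
with weights $(1,2,2,3,3)$, and an ordinary blow-up with center of codimension
$8$. The coarse spaces $\bM_i$ are projective, and they connect $\bM$ to $\bS$ by
the corresponding three blow-ups and three blow-downs.
\end{theo}

Since $\bM$ has quotient singularities, its blow-ups are understood in the
orbifold sense. In \cite{CK} they are performed on a smooth variety whose
$SL(2)$-quotient is $\bM$; we use the language of stacks instead.

The proof in \cite{CK} starts from the construction of $\bM$ by five birational
modifications due to Kiem and Moon \cite{KM}. A morphism $\bM_3\to\bS$ is
produced by three elementary modifications of sheaves, each controlled by a
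Kodaira--Spencer map. The contractions are then made in analytic neighborhoods,
and the last space is compared with $\bS$ point by point, the smoothness of $\bS$
being deduced from \cite{PS,FT}. Chung, Hong and Kiem \cite{CHK} extended this
method to homogeneous varieties. For $r=3$, Chen \cite{Chen} described the
birational map as a flip over the Chow variety.

Our proof uses none of these results. In \S2 we observe that a cubic curve
missing a fixed $\PP^{r-2}$ amounts to a triple cover of $\PP^1$ with $r-1$
sections of $\cO(1)$. The cover is given by a binary cubic form $a$, and the
trace-free parts of the sections by vectors $b_i\in\CC^2$. Stable maps and stable
sheaves are described by two explicit open conditions on $(a,b)$. This identifies
$\bS$ at the outset, so no sheaf has to be modified later. In \S3 we read off the
six maps. The three blow-ups are centered where $b$ vanishes, where the $b_i$ span
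a root of $a$, and where they vanish with proportional leading terms. The three
blow-downs are centered where $a$ has a double root, has a triple root, and
vanishes.

Several ideas are borrowed. The correspondence between triple covers and cubic
forms is due to Delone--Faddeev, Miranda \cite{Mi} and Deligne. For target
$\PP^1$, Proposition \ref{chartM} is proved on coarse spaces in \cite{KM}.
Treating limits of twisted cubics as algebras is the viewpoint of H\o nsen's space
of Cohen--Macaulay curves; Heinrich, Skjelnes and Stevens \cite{HSS} proved that
this space is smooth by computing formal deformations. The plan of \S3, namely two
wall crossings over $\PP^7\times\PP^{2r-3}$ followed by a fiber product, comes
from \cite[\S4.4]{CK}, where it describes an analytic neighborhood of $\Gamma^1$.
The new point is that this model describes Zariski open sets covering all of $\cM$
and all of $\bS$. The comparison of $\bS$ with the Hilbert scheme is a separate
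result of \cite{CK}, which we neither use nor reprove.

\section{Compactifications via triple covers}

Put $n=r-1$. Choose coordinates $x_0,x_1,y_1,\dots,y_n$ on $\PP^r$ and let
$\Lambda=\{x_0=x_1=0\}$. The projection
\[
p:\PP^r-\Lambda\lra\PP^1
\]
is the vector bundle $\cO(1)^{\oplus n}$. A subscript $\Lambda$ denotes the open
locus of maps whose image misses $\Lambda$, or of sheaves whose support misses
$\Lambda$. A general $\Lambda$ misses any given finite set of curves. Hence these
open sets cover $\cM$ and $\bS$, and any two points lie in a common one. In this
section we describe $\cM_\Lambda$ and $\bS_\Lambda$.

\subsection{Cubic algebras}
A \emph{cubic algebra} on a scheme $T$ is a commutative unital $\cO_T$-algebra
which is locally free of rank $3$. We use the following classical fact.

\begin{theo}[{see \cite[\S2]{Wo}}]\label{cubic}
To a cubic algebra $\cA$ attach the bundle $E=\cA/\cO_T$ and the cubic form
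$a(e)=e^2\wedge e$. This is an equivalence, compatible with base change, from the
groupoid of cubic algebras to that of rank two bundles $E$ with a section $a$ of
$\Sym^3E^*\otimes\det E$. The form $a=0$ corresponds to the square-zero extension
$\cO_T\oplus E$. If $a$ defines a Cartier divisor $C$ in the bundle of lines
$\PP E\to T$, then $\cA$ is the direct image of $\cO_C$.
\end{theo}

Let $W=\CC^2$, $G=GL(W)$ and $H=H^0(\PP^1,\cO(1))$. Consider the representations
\[
A=H\otimes\Sym^3W^*\otimes\det W,\qquad X=A\times W^n\times H^n
\]
of $G$. By Theorem \ref{cubic} with $E=W(-1):=W\otimes\cO_{\PP^1}(-1)$, the stack
$[A/G]$ classifies cubic algebras $\cA$ on $\PP^1$ with
$\cA/\cO\cong\cO(-1)^{\oplus2}$. The trace gives a canonical splitting
\[
\cA=\cO\oplus W(-1),\qquad H^0(\cA(1))=H\oplus W.
\]
Hence $[X/G]$ classifies such algebras together with $n$ sections $s_i$ of
$\cA(1)$: the point $(a,b,c)\in X$ gives $s_i=c_i+b_i$.

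The equations $y_i=s_i$ define a finite map $\Spec\cA\to\PP^r$ whose image misses
$\Lambda$. Let $F$ be the direct image of the structure sheaf. Then $p_*F=\cA$, so
the sheaves $F$ are pure, have Hilbert polynomial $3m+1$, and form a flat family
over $[X/G]$. As $p$ is affine, subsheaves of $F$ are the same as submodules of
$\cA$ preserved by the $s_i$. The subsheaf generated by $1$ is the subalgebra
$\cB\subset\cA$ generated by the $s_i$.

Write $a=x_0a'+x_1a''$ with binary cubics $a',a''$. A \emph{root} of $a$ is a
common root of $a'$ and $a''$ in $\PP W$, and its multiplicity is the smaller of
the two multiplicities. Let $W_b\subset W$ be the span of $b_1,\dots,b_n$. Define
open subsets of $X$ by
\[
X^-=\{a\ne0\text{ has no multiple root}\},\qquad
X^+=\{W_b=W\ \text{ or }\ a|_{W_b}\neq0\}.
\]

\subsection{Stable maps}
\begin{prop}\label{chartM}
There is an isomorphism $\cM_\Lambda\cong[X^-/G]$, under which $f_*\cO_C=F$.
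\end{prop}
\begin{proof}
We first treat maps to $\PP^1$. Let $A^-\subset A$ consist of the nonzero forms
without multiple roots. Scalars act on $A$ with weight $-1$, so
$[A^-/G]=[\PP(A^-)/PGL(W)]$. This stack classifies $\PP^1$-bundles $Q\to T$ with a
flat family $C\subset\PP^1\times Q$ of reduced curves of bidegree $(1,3)$. Removing
the common factor of $a'$ and $a''$, we see that such a curve $\{a=0\}$ is the
graph of a map $\PP W\to\PP^1$ of degree $3-l$, with $l$ disjoint lines
$\PP^1\times\{z\}$ attached transversally. So the projection $g:C\to\PP^1$ is a
stable map of genus $0$ and degree $3$. By adjunction
\[
\cL:=\omega_C\otimes g^*\cO(1)\cong\cO_C(0,1).
\]
Since $\cO(-1,-2)$ has no cohomology, the other projection is the map given by the
complete linear system $|\cL|$.

Conversely, let $g:C\to\PP^1$ be any stable map of genus $0$ and degree $3$, and
define $\cL$ in the same way. On a component of degree $d$ containing $\nu$ nodes,
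$\cL$ has degree $d+\nu-2$. By stability this is nonnegative, and it is zero only
if $d=\nu=1$. As $\deg\cL=1$, the curve consists of one component $C_0$ on which
$\cL$ has degree $1$, and of tails attached to $C_0$ on which $g$ is an
isomorphism. Therefore $h^0(\cL)=2$, $h^1(\cL)=0$, and $|\cL|$ maps $C_0$
isomorphically onto a line $Q$ and contracts the tails to distinct points. So $C$
embeds in $\PP^1\times Q$ as a reduced curve of bidegree $(1,3)$. By cohomology and
base change this construction works in families, and it is inverse to the previous
one. Thus $[A^-/G]$ is the stack of these stable maps $g$, and $g_*\cO_C=\cA$ by
Theorem \ref{cubic}.

A map $f:C\to\PP^r-\Lambda$ is the same as a map $g=p\circ f$ with $n$ sections of
$g^*\cO(1)$, that is, of $\cA(1)$. Since $f^*\cO(1)=g^*\cO(1)$, the map $f$ is
stable of degree $3$ exactly when $g$ is. The proposition follows.
\end{proof}

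\subsection{Stable sheaves}
A pure sheaf with Hilbert polynomial $3m+1$ is stable if and only if all its
proper subsheaves have $\chi\le0$. The scheme $\Simp$ is projective and carries a
universal family \cite[\S4.3, \S4.6]{HL}.

\begin{lemm}\label{stable}
If $(a,b,c)\in X^+$, then $\cB$ has rank $3$ and $F$ is stable. Otherwise
$\cB=\cO\oplus W_b(-1)$ has rank at most $2$ and $F$ is unstable.
\end{lemm}
\begin{proof}
The algebra $\cB$ is generated by the subbundle $\cO\oplus W_b(-1)$. It has rank
$3$ if $W_b=W$, or if $e^2\wedge e\ne0$ for some $e\in W_b$. In that case let
$F'\subset F$ have $\chi(F')\ge1$. Then $F'$ has a nonzero section, so it contains
$1$, and hence $\cB$. Thus $F/F'$ has finite length $1-\chi(F')\le0$, and $F'=F$.

Outside $X^+$, the subbundle $\cO\oplus W_b(-1)$ is proper and is closed under
multiplication. So it equals $\cB$, and $\chi(\cB)=1$.
\end{proof}

\begin{prop}\label{chartS}
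The family $F$ induces an isomorphism $[X^+/G]\cong\bS_\Lambda$. In particular,
$\bS$ is smooth.
\end{prop}
\begin{proof}
We show that $[X^+/G]\to\Simp_\Lambda$ is a proper monomorphism, hence a closed
immersion. This suffices: the source is smooth and irreducible, and by Proposition
\ref{chartM} the twisted cubics missing $\Lambda$ form a dense open subset of it.

Suppose two families $(\cA,s)$ and $(\cA',s')$ over $T$ give the same map to
$\Simp$. Locally on $T$ there is an isomorphism $\phi:F\to F'$. Both sheaves have
direct image $\cO_T\cdot1$ on $T$, so we may normalize $\phi(1)=1$. Then $\phi$
takes each polynomial in the $s_i$ to the same polynomial in the $s'_i$. By Lemma
\ref{stable}, the open subset of $\PP^1\times T$ where $\cB=\cA$ meets every
fiber, so it is schematically dense. Hence $\phi$ is unique and multiplicative.
The two families are therefore uniquely isomorphic, and our map is a monomorphism.

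For properness, let $T$ be the spectrum of a discrete valuation ring with residue
field $\kappa$. Let $F$ be a family in $\Simp_\Lambda$ over $T$, with special fiber
$F_0$, whose generic fiber comes from $[X^+/G]$. The support of $F$ is proper and
affine over $\PP^1\times T$, hence finite. By flatness and purity, $\cA:=p_*F$ is
locally free of rank $3$, and its generic fiber is an algebra. After rescaling by a
power of the uniformizer, the unit extends to a section $1$ of $F$ which is nonzero
on $F_0$. Put $s_i=y_i\cdot1$.

The subsheaf $\cB_0\subset F_0$ generated by $1$ is a locally free algebra on
$\PP^1_\kappa$, generated by sections of $\cB_0(1)$. If its rank were $1$, it would
be $\cO$. If its rank were $2$, then $\cB_0/\cO$ would be a line bundle of degree at
least $-1$. In both cases $\chi(\cB_0)\ge1$, contrary to stability. So the rank is
$3$, and by Nakayama's lemma $1$ generates $F$ over a neighborhood of the generic
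point of $\PP^1_\kappa$. There $\cA$ is a quotient of $p_*\cO$, hence an algebra.

The multiplication of $\cA$ is now defined outside finitely many closed points of
the regular surface $\PP^1\times T$, so it extends everywhere. On the special fiber,
multiplication embeds $H^0(\cA_0)$ in $\End(F_0)=\kappa$. The trace-free part of
$\cA_0$ thus has $h^0=\chi=0$, so it is $\cO(-1)^{\oplus2}$. Hence $(\cA,s)$ is a
$T$-point of $[X/G]$ inducing $F$. It lies in $[X^+/G]$ by Lemma \ref{stable}.
\end{proof}

\begin{coro}\label{loci}
In these charts $\cM\dashrightarrow\bS$ is the identity on $[(X^-\cap X^+)/G]$, and
\[
\Gamma^1=\{b=0\},\qquad \Gamma^2-\Gamma^1=\{\dim W_b=1,\ a|_{W_b}=0\},\qquad
\Gamma^1_6=\{a=0\}.
\]
The normal space \eqref{normal} is the space $W\otimes\CC^n$ of the coordinates $b$.
\end{coro}
\begin{proof}
The first assertion holds because $f_*\cO_C=F$. Since $\cB=p_*\cO_{f(C)}$, the degree
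of $f(C)$ is the rank of $\cB$. The image of a map of degree $3$ is never a smooth
conic, so Lemma \ref{stable} gives $\Gamma^1$ and $\Gamma^2-\Gamma^1$. The normal
space is as stated because $W=H^0(f^*\cO(1))/H$. A point of $X^+$ with $a=0$ has
$W_b=W$. After a linear change of coordinates we may assume that $c=0$, that
$b_1,b_2$ is a basis, and that the other $b_i$ vanish. Then
$F=\cO/(y_1^2,y_1y_2,y_2^2,y_3,\dots,y_n)$. Conversely, every point of
$\Gamma^1_6\cap\bS_\Lambda$ has this form in suitable coordinates $y_i$.
\end{proof}

\section{From stable maps to stable sheaves}

In this section we connect $[X^-/G]$ to $[X^+/G]$ by the six maps of Theorem
\ref{main}. At the end we let $\Lambda$ vary.

\subsection{Weighted blow-ups}\label{wb}
For positive integers $w=(w_1,\dots,w_q)$ with $q\ge2$, write
$\tau^w\eta=(\tau^{w_1}\eta_1,\dots,\tau^{w_q}\eta_q)$. The standard weighted blow-up
is the proper map
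\[
[\CC\times(\CC^q-0)/\CC^*]\lra\CC^q,\qquad(\tau,\eta)\mapsto\tau^w\eta,
\]
where $\CC^*$ acts with weights $(-1,w)$. For $w=(1,\dots,1)$ it is the ordinary
blow-up. A morphism $\pi:\widetilde\cY\to\cY$ of smooth stacks is a \emph{weighted
blow-up} along a smooth closed substack $R$ if it is an isomorphism off $R$ and,
\'etale locally near $R$, is the pull-back of the standard one by $q$ independent
equations of $R$.

Let $D$ be the exceptional divisor and $I_j=\pi_*\cO(-jD)$. In the standard model
$I_j$ is spanned by the monomials of weight at least $j$, so
$\bigoplus_{j\in\ZZ}I_j=\CC[\tau,\eta]$. Hence the ideals $I_j$ determine $\pi$
canonically: $\widetilde\cY$ is the stack-theoretic Proj of $\bigoplus_{j\ge0} I_j$
(see \cite[\S3]{ATW}). The map on coarse spaces is the Proj of the direct image of
this algebra. It is therefore the blow-up of an ideal defining the center
set-theoretically, and in particular it is projective.

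The next lemma is the basic example of variation of GIT \cite{Th,DH}.

\begin{lemm}\label{flip}
Let a group $K$ act linearly on a vector space. Suppose that a central subgroup
$\CC^*\subset K$ acts on blocks of coordinates $\xi,\eta,\rho$ with weights $-1$, $w$,
$0$. Put
\[
\widetilde\cY=[\{(\tau,\xi,\eta,\rho):\xi\ne0,\ \eta\ne0\}/K\times\CC^*],
\]
where $K$ fixes $\tau\in\CC$ and the second factor acts by
$(\mu^{-1}\tau,\xi,\mu^w\eta,\rho)$. Then $\pi^-=(\tau\xi,\eta,\rho)$ is the blow-up of
$[\{\eta\ne0\}/K]$ along $\xi=0$, and $\pi^+=(\xi,\tau^w\eta,\rho)$ is a weighted blow-up
of $[\{\xi\ne0\}/K]$ along $\eta=0$ with weights $w$. The two maps agree where
$\tau\ne0$.
\end{lemm}
\begin{proof}
For $\pi^+$ this is the definition. Composing $\mu$ with the central element
$\mu^{-1}\in K$ changes the action of the second factor to
$(\mu^{-1}\tau,\mu\xi,\eta,\rho)$, which gives the claim for $\pi^-$. For $\tau\ne0$, the
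central element $\tau$ carries $\pi^-$ to $\pi^+$.
\end{proof}

We also need a standard gluing remark (compare \cite[Appendix A]{FMN}).

\begin{lemm}\label{glue}
A rational map from a smooth Deligne--Mumford stack to a separated Deligne--Mumford
stack which extends to a morphism \'etale locally on the source extends globally, and
uniquely.
\end{lemm}
\begin{proof}
The scheme of isomorphisms between two maps from a smooth scheme $U$ to the target is
finite over $U$. As $U$ is normal, a section over a dense open set extends uniquely.
So the local extensions carry a unique descent datum extending the generic one.
\end{proof}

\subsection{The first blow-up and the last blow-down}
The scalar $\lambda^{-1}\in G$ acts on $b,a,c$ with weights $-1,1,0$. Lemma \ref{flip}
with $K=G$ gives a smooth stack
\[
\cN=[\{(t,\alpha,\beta,c)\in\CC\times X:\alpha\ne0,\ \beta\ne0\}/G\times\CC^*],
\]
where $\mu\in\CC^*$ acts by $(\mu^{-1}t,\mu\alpha,\beta,c)$. Through
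$(a,b)=(\alpha,t\beta)$ it is the blow-up of $[\{a\neq0\}/G]$ along $b=0$. Through
$(a,b)=(t\alpha,\beta)$ it is the blow-up of $[\{b\ne0\}/G]$ along $a=0$. Consider the
reduced irreducible closed substacks
\begin{align*}
P_2&=\{\dim W_\beta=1,\ \alpha|_{W_\beta}=0\},&
R_2&=\{\alpha\text{ has a root of multiplicity}\ge2\},\\
P_3&=\{\dim W_\beta=1,\ t=0\},&
R_3&=\{\alpha\text{ has a root of multiplicity }3\}
\end{align*}
and the open substacks
\[
\cN_2^-=\cN-R_2,\qquad \cN_2^+=\cN_3^-=\cN-(P_2\cup R_3),\qquad
\cN_3^+=\cN-(P_2\cup P_3).
\]
The definitions of $X^\pm$ and Corollary \ref{loci} give the following.

\begin{lemm}\label{ends}
The stack $\cN_2^-$ is the blow-up of $\cM_\Lambda$ along $\Gamma^1$, and in it
$\Gamma^2_1=P_2$, $\Gamma^3_1=P_3$. The stack $\cN_3^+$ is the blow-up of $\bS_\Lambda$
along $\Gamma^1_6$, which is smooth of codimension $\dim A=8$. In both cases the
exceptional divisor is $\{t=0\}$. \qed
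\end{lemm}

These two stacks are thus separated and Deligne--Mumford. The same holds for the middle
one, which we also call $\cN'$.

\begin{lemm}\label{sep}
$\cN'=\cN-(P_2\cup R_3)$ is a separated Deligne--Mumford stack.
\end{lemm}
\begin{proof}
The stack $\cN$ is a vector bundle over $[\PP A\times\PP(W^n)/PGL(W)]$, with fiber
coordinates $t,c$. For $z\in\PP W$, let $\mult_z\beta$ be $1$ if $W_\beta=z$ and $0$
otherwise. By the Hilbert--Mumford criterion, $(\alpha,\beta)$ is stable for $\cO(1,2)$
if and only if $\mult_z\alpha+2\mult_z\beta<5/2$ for all $z$. This condition defines
$\cN'$, and the action on the stable locus is proper
\cite[Theorem 2.1, Corollary 2.5]{MFK}.
\end{proof}

\subsection{Two flips}
Put $\cN_2=\cN-R_3$ and $\cN_3=\cN-P_2$. For $k=2,3$ we then have
\[
\cN_k^-=\cN_k-R_k,\qquad\cN_k^+=\cN_k-P_k.
\]
Let $w=(1,2,2)$ if $k=2$, and $w=(1,2,2,3,3)$ if $k=3$. We find local coordinates on
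$\cN_k$ by completing the square or the cube.

\begin{lemm}\label{slice}
Each point of $P_k\cap\cN_k^-$ or of $R_k\cap\cN_k^+$ is in the image of a representable
\'etale map $\epsilon:[Y/\CC^*]\to\cN_k$ with the following properties.
\begin{enumerate}
\item $Y$ is the nonvanishing locus of an invariant polynomial $\delta$ on a vector space
with coordinates $\xi,\eta,\rho$ of weights $-1,w,0$.
\item $\epsilon^{-1}(P_k)=\{\xi=0\}$ and $\epsilon^{-1}(R_k)=\{\eta=0\}$.
\end{enumerate}
In particular $P_k\cap\cN_k^-$ and $R_k\cap\cN_k^+$ are smooth.
\end{lemm}
\begin{proof}
Let $z_1,z_2$ be the coordinates of $W$ and put $z=z_1/z_2$. Write $\beta_j=(u_j,v_j)$ and
$\alpha=\sum_{i=0}^3\alpha_iz^i$, where $\alpha_i=x_0\alpha_i'+x_1\alpha_i''$. The open
substack $\{\beta_1\ne0\}$ of $\cN$ is $[Z/B]$, where $Z=\{\beta_1=(1,0)\}$ and
$B\subset G\times\CC^*$ is the stabilizer of $(1,0)$. On $Z$ the vector $\beta_1$ is the
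point $z=\infty$, and $\alpha(\beta_1)=\alpha_3$. The group $B$ has dimension $3$. It is
generated by the translations of $z$, the scalings $\mu$, and the subgroup
\[
\CC^*=\{(\operatorname{diag}(1,\lambda^{-1}),\lambda^{k-2})\}.
\]
This subgroup acts on $\alpha_i$, $v_j$, $t$ with weights $k-i$, $-1$, $2-k$, and it fixes
$u_j$ and $c$. So it preserves
\[
Y=\{\alpha_k'=1,\ \alpha'_{k-1}=0,\ \delta\ne0\}\subset Z,
\]
where $\delta$ and the coordinates of nonzero weight are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
&k=2&k=3\\\hline
\alpha'&\alpha_3'z^3+z^2+\alpha_0'&z^3+\alpha_1'z+\alpha_0'\\
\xi&(\alpha_3',\alpha_3'',v_2,\dots,v_n)&(t,v_2,\dots,v_n)\\
\eta&(\alpha_1'',\alpha_0',\alpha_0'')&(\alpha_2'',\alpha_1',\alpha_1'',\alpha_0',\alpha_0'')\\
\delta&4+27(\alpha_3')^2\alpha_0'&1
\end{array}
\]
This gives (1). At a point of $Y$, scaling and translation move
$(\alpha'_k,\alpha'_{k-1})$ with the independent velocities $(1,0)$ and $(*,k)$. Hence
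$B\times_{\CC^*}Y\to Z$ is \'etale, and we obtain a representable \'etale map
$\epsilon:[Y/\CC^*]\to\cN$.

Since $\epsilon$ is \'etale, it suffices to check (2) on points. The claim for $P_k$ is
its definition. If $k=3$, then $\alpha_3\ne0$, so $Y$ misses $P_2$. Moreover a triple root
of $\alpha'$ can only be $z=0$, which gives the claim for $R_3$. If $k=2$, the
discriminant of the binary cubic $\alpha'$ is $-\alpha'_0\delta$. So $\alpha'$ has a
multiple root only when $\alpha'_0=0$. This root is $z=0$ and it is exactly double. Hence
$Y$ misses $R_3$, and the claim for $R_2$ follows.

It remains to bring a given point into $Y$. Linear changes of $x_0,x_1$ and of
$y_1,\dots,y_n$ give automorphisms of $\cN$ preserving all $P_k$ and $R_k$, and we may
compose $\epsilon$ with them. So we may assume that $\alpha'$ is a general element of the
span of $\alpha',\alpha''$, and that $\beta_1$ is a general vector of $W_\beta$. Use $G$
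to make $\beta_1=(1,0)$. Off $P_2$ we then have $\alpha'_3\ne0$. On $P_2-R_2$ we have
$\alpha'_3=0$ and $\alpha_2'\ne0$.

Thus, if $k=3$, or if $k=2$ and the point is in $P_2-R_2$, the polynomial $\alpha'$ has
degree exactly $k$. A translation and a scaling give $\alpha'_{k-1}=0$ and $\alpha'_k=1$.
In the remaining case $k=2$ and the point is in $R_2-(P_2\cup R_3)$. Then $\alpha'$ has a
finite root of multiplicity exactly $2$. We translate it to $z=0$ and scale. In both
cases with $k=2$ we end with $\alpha'_3\alpha'_0=0$, so $\delta\ne0$.
\end{proof}

\begin{prop}\label{flips}
Let $\cZ_k$ be the blow-up of $\cN_k^-$ along $P_k$. The identity of
$\cN_k^-\cap\cN_k^+$ extends to a morphism $\pi:\cZ_k\to\cN_k^+$. It is a weighted blow-up
along $R_k$ with weights $w$, and it has the same exceptional divisor as
$\cZ_k\to\cN_k^-$.
\end{prop}
\begin{proof}
For each chart of Lemma \ref{slice} put $\cY^\pm=\epsilon^{-1}(\cN^\pm_k)$ and
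$\widetilde\cY=\cZ_k\times_{\cN^-_k}\cY^-$. Then $\widetilde\cY$ is the blow-up of $\cY^-$
along $\xi=0$. Apply Lemma \ref{flip} with $K=\CC^*$. The invariant $\delta$ has the same
pull-back under $\pi^-$ and $\pi^+$, so $\widetilde\cY$ is also a weighted blow-up of
$\cY^+$ along $\eta=0$, with the same exceptional divisor. The stacks $\widetilde\cY$ are
\'etale over $\cZ_k$ and cover its exceptional divisor. So $\pi$ exists by Lemma
\ref{glue}. It maps this divisor into $R_k$, and hence is an isomorphism off $R_k$.

Consider the induced map
\[
\widetilde\cY\lra\cZ_k\times_{\cN_k^+}\cY^+.
\]
It is representable and \'etale, because both sides are so over $\cZ_k$. It is proper,
because the source is proper and the target is separated over $\cY^+$. It is an
isomorphism over the dense complement of the exceptional divisor. A finite \'etale map of
degree one is an isomorphism. So $\pi$ pulls back to a weighted blow-up on each $\cY^+$,
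and the $\cY^+$ cover $R_k\cap\cN_k^+$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\cM_3\to\cM_2\to\cM_1\to\cM$ be the three blow-ups in the statement, and let
$\cM_5\to\bS$ be the blow-up along $\Gamma^1_6$. By Lemma \ref{ends}, the part of $\cM_2$
over $\cM_\Lambda$ is $\cZ_2$, and the part of $\cM_5$ over $\bS_\Lambda$ is $\cN_3^+$. Put
$\cZ=\cZ_2\times_{\cN'}\cZ_3$. We have the diagram
\[
\xymatrix@R=1pc@C=1.8pc{
&&&\cZ\ar[dl]\ar[dr]\\
&&\cZ_2\ar[dl]_{P_2}\ar[dr]^{R_2}&&\cZ_3\ar[dl]_{P_3}\ar[dr]^{R_3}\\
\cM_\Lambda&\cN_2^-\ar[l]&&\cN'&&\cN_3^+\ar[r]&\bS_\Lambda.}
\]

The smooth substacks $R_2$ and $P_3$ of $\cN'$ are transversal, since the first is a
condition on $\alpha$ alone and the second is a condition on $(t,\beta)$ alone. Near their
intersection, their equations therefore define a smooth map to $\CC^3\times\CC^n$, and
$\cZ$ is the pull-back of the product of the two standard blow-ups. This has two
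consequences.
\begin{enumerate}
\item $\cZ\to\cZ_2$ is the blow-up along the smooth proper transform of $P_3$. This
transform is the closure of $P_3-(P_2\cup R_2)$, which is $\Gamma^3_2$. So $\cZ$ is the
part of $\cM_3$ over $\cM_\Lambda$.
\item $\cZ\to\cZ_3$ is a weighted blow-up with weights $(1,2,2)$ along the smooth proper
transform of $R_2$. Its exceptional divisor is $\Gamma^2_3$. It maps $\Gamma^3_3$
birationally onto the exceptional divisor of $\cZ_3$.
\end{enumerate}
By Proposition \ref{flips}, the map $\cZ_3\to\cN_3^+$ contracts this last divisor with
weights $(1,2,2,3,3)$. By Lemma \ref{ends}, the map $\cN_3^+\to\bS_\Lambda$ contracts
$\{t=0\}$, which is the transform of $\Gamma^1_1$. This gives the factorization for each
$\Lambda$.

Now let $\Lambda$ vary. The divisor $\Gamma^3_3$ is irreducible, because it is so in each
chart and any two points lie in a common chart. By \S\ref{wb}, the map $\cZ_3\to\cN_3^+$
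is determined by the ideals of functions vanishing to order at least $j$ along
$\Gamma^3_3$. These ideals are defined on all of $\cM_5$, without reference to $\Lambda$.
Hence they define a weighted blow-up $\cM_4\to\cM_5$ whose part over $\bS_\Lambda$ is
$\cZ_3$.

By Lemma \ref{glue}, the maps $\cZ\to\cZ_3$ glue to a morphism $\cM_3\to\cM_4$. Since
$\cZ\to\cZ_3$ is proper, $\cZ$ is closed in the inverse image of $\cZ_3$. It is also dense
there, so it is the whole inverse image. Thus $\cM_3\to\cM_4$ is a weighted blow-up as
described in (2). Finally, by \S\ref{wb} all six maps induce blow-ups of coarse spaces,
which are therefore projective. \qed

\end{document}
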